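\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\GG}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}[1]{(\mathscr H_{#1})}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{hyp}{Assumption}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
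\numberwithin{equation}{section}

\title{Ergodic BSDEs and the folk theorem for stochastic differential games with unobserved actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit, as the discount rate vanishes, of the set of all equilibrium payoffs of an $N$-player stochastic differential game in which the players observe the state but not each other's actions. The state is an elliptic diffusion, either on the torus or weakly dissipative on $\R^d$. Under regularity and full-dimensionality conditions, the limit is an intersection of half-spaces, each given by the constant of a scalar ergodic Backward Stochastic Differential Equation (BSDE). When deviations of different players are statistically distinguishable, this yields the folk theorem: the limit consists of all feasible and individually rational payoffs. The equilibria are exact and perfect, and use no public randomization. On the torus we also obtain convergence rates.
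\end{abstract}

{\small\textbf{Keywords:} Stochastic differential game, Folk theorem, Imperfect public monitoring, Ergodic BSDE}

\section{Introduction}

This paper deals with the infinite horizon game
\begin{equation}\label{game}
\dd X_t=b(X_t)\dd t+\sigma(X_t)\dd B_t,\qquad \dd B_t=\mu(X_t,\alpha_t)\dd t+\dd W^\alpha_t,\qquad
J_r(x,\alpha)=\E^\alpha\int_0^\infty re^{-rt}f(X_t,\alpha_t)\dd t,
\end{equation}
in which player $i\in\{1,\dots,N\}$, $N\geq2$, maximizes the $i$-th coordinate of $J_r$. Here
\begin{itemize}
\item $X$ is the state, starting from $x\in\X$, where $\X=\T^d$ or $\X=\R^d$,
\item $B$ is an $\R^m$-valued public signal and $W^\alpha$ is a Brownian motion,
\item $\alpha=(\alpha^1,\dots,\alpha^N)$ is a profile of strategies, $\alpha^i$ being a non-anticipative functional of $B$ with values in a compact set $A_i$,
\item $f$ is the $\R^N$-valued running payoff and $r>0$ is the discount rate.
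\end{itemize}
When $m=d$ and $\sigma$ is invertible, observing $B$ amounts to observing $X$, and the strategies are the usual closed-loop strategies with memory. Let $\EE_r(x)\subset\R^N$ be the set of Nash equilibrium payoffs. Our question is what $\EE_r(x)$ becomes when $r\to0$.

In discrete time this question has a classical answer. For repeated games with imperfect public monitoring, Fudenberg, Levine and Maskin \cite{FLM} proved the \emph{folk theorem}: under rank conditions on the signal, equilibrium payoffs fill the set of feasible and individually rational payoffs. Fudenberg and Levine \cite{FL} described the limit without rank conditions, as an intersection of half-spaces. Stochastic games with finitely many states and an irreducibility condition were treated by Dutta \cite{Dutta} for observed actions. For unobserved actions, the folk theorem is due to Fudenberg and Yamamoto \cite{FY} and to H\"orner, Sugaya, Takahashi and Vieille \cite{HSTV}, who also extended the half-space description. In continuous time with Brownian signals, the folk theorem was obtained by Sannikov \cite{San} for two players and by Bernard and Frei \cite{BF} for $N$ players. These two papers have no state variable. To our knowledge, neither the folk theorem nor a description of the limit was known for the differential game \eqref{game}.

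A diffusive state brings a specific difficulty. With Brownian information, continuation payoffs on the boundary of $\EE_r$ can only be given tangential volatility: value cannot be burnt, in contrast with discrete time, see \cite{SS}. In \eqref{game} the boundary itself moves with $X$, and its volatility is of order $r$, which is also the order of the incentives. This motion therefore enters the incentive constraints at leading order, and it has to be followed in all directions at once. On $\R^d$ the state moreover makes excursions of unbounded length, during which play must remain in equilibrium.

Our first aim is to describe the limit. For a unit vector $\lambda\in\R^N$ and $z\in\R^{1\times m}$, set
\begin{equation}\label{H}
H(\lambda,x,z)=\sup\big\{\lambda\cdot f(x,a)+z\mu(x,a):\ a\in A,\ Z\in\ZZ(x,a),\ \lambda^\top Z=z\big\},
\end{equation}
where $A=\prod_iA_i$ and $\ZZ(x,a)$ is the set of matrices $Z\in\R^{N\times m}$, with rows $Z_i$, such that $a$ is a Nash equilibrium of the static game with payoffs $f_i(x,\cdot)+Z_i\mu(x,\cdot)$. Let $k(\lambda)$ be the constant of the ergodic BSDE with generator $H(\lambda,\cdot,\cdot)$. Theorem \ref{main} states that
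\begin{equation}\label{V}
\EE_r(x)\ \longrightarrow\ V:=\big\{v\in\R^N:\ \lambda\cdot v\leq k(\lambda)\text{ for all }|\lambda|=1\big\}
\end{equation}
in Hausdorff distance, provided $V$ has non-empty interior. Its regularity assumptions hold, for instance, whenever the static game has a unique equilibrium depending uniformly continuously on $Z$, however poor the signal is.

We then deduce the folk theorem (Theorem \ref{folk}): under identifiability conditions in the spirit of \cite{FLM}, $V$ is the set of feasible and individually rational long-run payoffs. These conditions hold in the $N$-player games behind mean field game theory, where each player controls the drift of their own state at a convex cost. On the torus, under a uniform identifiability condition, the convergence rate is at least $r^{1/4}$. It is $r^{1/2}$ at payoffs which give every player more than their minmax and less than their best feasible payoff, and the exponent $1/2$ is optimal (Theorem \ref{rate} and Example \ref{sharp}).

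\textbf{Comparison with other works.}
When controls are observed, equilibrium payoffs of finite horizon stochastic differential games were characterized by Buckdahn, Cardaliaguet and Rainer \cite{BCR}. When only the state is observed, the closest result is that of Cardaliaguet and Rainer \cite{CR}. For a particular symmetric game on the torus with undiscounted ergodic cost, they build $\eps$-Nash equilibria from statistical tests and trigger strategies. Their punishments need not be equilibria, and any finite initial period is irrelevant to the payoff. Here payoffs are discounted and strategies are exactly optimal after every history.

Several works keep the discount rate or the horizon fixed. Bernard \cite{Ber} characterizes equilibrium payoffs of continuous-time games with finitely many states. Staudigl \cite{Sta} relates self-generation in repeated games to stochastic viability. Feinstein, Rudloff and Zhang \cite{FRZ} prove a dynamic programming principle for the set of equilibrium payoffs. A manuscript of Faingold and Sannikov \cite{FS}, which we have not been able to consult, concerns non-Markovian equilibria with a diffusive state, to our knowledge at a given discount rate. Systems of BSDEs are used to prove the existence of an equilibrium in \cite{CF} for ergodic payoffs and in \cite{HSW} on an infinite horizon. The exponents $1/4$ and $1/2$ are those found by H\"orner and Takahashi \cite{HT} for discrete-time repeated games.

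We borrow the idea of testing each direction separately from \cite{FL,HSTV}, the description of equilibria by continuation values from \cite{San}, and the use of small self-generating balls and of updates at stopping times from \cite{FLM,BF}. Section \ref{sec:EBSDE} adapts the theory of ergodic BSDEs of \cite{FHT,DHT,HL}. The new steps are in Section \ref{sec:limit}. We deform a ball by the solutions of the ergodic BSDEs, and keep the continuation value inside it by updating strategies more often as the boundary gets closer, so that no continuity of the strategies is needed. A separate argument handles the excursions of the state.

\textbf{Organization.} Section \ref{sec:SDE} collects estimates on the forward SDE and Section \ref{sec:EBSDE} solves the ergodic BSDE. The convergence \eqref{V} is proved in Section \ref{sec:limit}. Section \ref{sec:folk} checks its assumptions in three classes of games and proves the folk theorem and the rates. The Appendix contains the proof of a gradient estimate.

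\textbf{Notations.} Under $\P$, $B$ is a Brownian motion and $(\F_t)$ is its augmented filtration.
\begin{enumerate}
\item \underline{Probabilities}: For a bounded progressive process $\beta$, $\P^\beta$ is the Girsanov probability, defined on each $\F_T$, under which $B-\int_0^\cdot\beta_s\dd s$ is a Brownian motion. Expectations of integrals over $[t,\infty)$ are limits of those over $[t,T]$. A profile is an $A$-valued progressive process $\alpha$, and $\P^\alpha,W^\alpha$ correspond to $\beta=\mu(X,\alpha)$.
\item \underline{Spaces}: $\Sph$ is the unit sphere of $\R^N$ and $(e_i)$ the canonical basis. Gradients in $x$ are row vectors and matrices carry the Frobenius norm. Functions on $\T^d$ are seen as periodic functions. $\WW$ is the set of functions with at most linear growth which belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$. Such functions are $C^1$, and It\^o's formula applies to them along elliptic diffusions \cite[Section 2.10]{Kry}.
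\item \underline{Selections}: A continuous function on a closed subset of $E\times E'$, with $E$ metric and $E'$ compact metric, has a maximizer over each non-empty section which is a Borel function of the point of $E$ \cite[Proposition 7.33]{BS}. All our selections are of this type.
\item \underline{Constants}: $C$ denotes a finite constant whose value is not the same at each occurrence.
\end{enumerate}

\section{The forward SDE}\label{sec:SDE}

The following is assumed throughout the paper.

\begin{hyp}[$\mathscr H_{SDE}$]\leavevmode
\begin{enumerate}
\item $b:\X\to\R^d$ and $\sigma:\X\to\R^{d\times m}$ are Lipschitz, $\sigma$ is bounded, and $\sigma\sigma^\top\geq2\sigma_0^2I_d$ for some $\sigma_0>0$.
\item If $\X=\R^d$, there are $\eta,M_b>0$ such that $\langle x-x',b(x)-b(x')\rangle\leq M_b|x-x'|-\eta|x-x'|^2$ for all $x,x'$.
\item Each $A_i$ is a compact metric space. The functions $f:\X\times A\to\R^N$ and $\mu:\X\times A\to\R^m$ are continuous, and $|f|,|\mu|\leq K$ for some $K\geq1$.
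\end{enumerate}
\end{hyp}

Thus $X$ is a strong solution of the first equation in \eqref{game}, and the players only act on its law. Write $\LL u=\nabla u\,b+\frac12\Tr(\sigma\sigma^\top\nabla^2u)$. Set $\psi(x)=(1+|x|^2)^{1/2}$ on $\R^d$. On $\T^d$ set $\psi=1$ and $\eta=1$.

\begin{lem}\label{lyap}
For each $\Lambda\geq0$ there is $C_\Lambda$ such that
\[
\LL\psi^2+\Lambda|\nabla\psi^2|\leq C_\Lambda-\eta\psi^2,\qquad\text{and}\qquad \sup_{t\geq0}\E^\beta[\psi^2(X_t)]\leq C_\Lambda\psi^2(x)\quad\text{if }|\beta|\leq\Lambda .
\]
If $\X=\R^d$, then $\LL\psi+K|\nabla\psi\,\sigma|\leq-1$ outside a ball.
\end{lem}
\begin{proof}
The case of the torus is trivial. On $\R^d$ we have $\langle x,b(x)\rangle\leq C|x|-\eta|x|^2$ and $\sigma$ is bounded, which gives both pointwise bounds. The moment bound follows by applying It\^o's formula to $e^{\eta t}\psi^2(X_t)$.
\end{proof}

The next estimate requires no regularity of $\LL u$. It is proved in the Appendix.

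\begin{thm}\label{grad}
For each $\Lambda\geq0$ there is $C_\Lambda$ such that, if $u\in\WW$ and $c\geq 0$ satisfy $|\LL u|\leq c+\Lambda|\nabla u|$ a.e., then $\|\nabla u\|_\infty\leq C_\Lambda c$.
\end{thm}

We also record standard facts on linear equations.

\begin{lem}\label{linear}
Let $\OO=\X$ or $\OO=\{x\in\R^d:|x|>R\}$, let $\tau$ be the exit time of $X$ from $\OO$, and fix $\rho,\Lambda>0$. For Borel functions $\gamma,g$ and a real number $\xi$, all bounded by $\Lambda$, the problem
\[
\rho w-\LL w-\nabla w\,\sigma\gamma=g\ \text{ in }\OO,\qquad w=\xi\ \text{ on }\partial\OO
\]
has a unique bounded solution in $\bigcap_pW^{2,p}_{\rm loc}(\overline\OO)$, namely $w(x)=\xi+\E^{\gamma(X)}\int_0^\tau e^{-\rho t}(g(X_t)-\rho\xi)\dd t$. These solutions lie in a fixed compact convex subset of $C^1(\overline\OO)$, for the locally uniform topology. They converge in this space when $(\gamma,g,\xi)$ converge pointwise.
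\end{lem}
\begin{proof}
Solve the Dirichlet problem in $\OO\cap\{|x|<n\}$ by \cite[Theorem 9.15]{GT}. The solutions are uniformly bounded by the maximum principle, hence bounded in $W^{2,p}_{\rm loc}(\overline\OO)$ by \cite[Theorems 9.11 and 9.13]{GT}, and we let $n\to\infty$. It\^o's formula gives the representation, hence uniqueness, and periodicity for periodic data. The same estimates give relative compactness in $C^1(\overline\OO)$, and we take the closed convex hull. Continuity follows from compactness and uniqueness.
\end{proof}

\section{The ergodic BSDE}\label{sec:EBSDE}

Let $\GG$ be the set of Borel functions $G:\X\times\R^{1\times m}\to\R$ such that $|G(x,z)|\leq K(1+|z|)$ and $G(x,\cdot)$ is uniformly continuous on bounded sets, uniformly in $x$. We look for $(u,\kappa)\in\WW\times\R$ with
\begin{equation}\label{erg}
\LL u+G(x,\nabla u\,\sigma)=\kappa\quad\text{a.e.},\qquad u(0)=0 .
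\end{equation}
With $\zeta=\nabla u\,\sigma$, It\^o's formula turns \eqref{erg} into the ergodic BSDE
\begin{equation}\label{EBSDE}\tag{EBSDE}
u(X_t)=u(X_T)+\int_t^T\big(G(X_s,\zeta(X_s))-\kappa\big)\dd s-\int_t^T\zeta(X_s)\dd B_s,\qquad0\leq t\leq T.
\end{equation}
For generators which are Lipschitz in $z$ the theory is known, see \cite{DHT,HL}. Since \eqref{H} need not be Lipschitz, we prove what we need.

\begin{thm}\label{ergthm}
There is $R_0$, depending only on $b,\sigma,K$, such that the following holds for $G,G',G_n\in\GG$.
\begin{enumerate}
\item Equation \eqref{erg} has a solution. Every solution satisfies $|\kappa|\leq K$ and $|\nabla u|,|\nabla u\,\sigma|\leq R_0$. The constant $\kappa=\kappa(G)$ is unique.
\item If $G\leq G'+\eps$ on $\X\times\{|z|\leq R_0\}$, then $\kappa(G)\leq\kappa(G')+\eps$.
\item If $G$ is $\Lambda$-Lipschitz in $z$ and $|G-G'|\leq\eps$, then the corresponding solutions satisfy $\|\nabla u-\nabla u'\|_\infty\leq C_\Lambda\eps$.
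\item If $G_n(x,z_n)\to G(x,z)$ for every $x$ and every sequence $z_n\to z$, then $\kappa(G_n)\to\kappa(G)$.
\end{enumerate}
\end{thm}
\begin{proof}
\textbf{\underline{A priori estimates:}} We first observe that
\begin{equation}\label{sign}
w\in\WW\quad\text{and}\quad\LL w+\Lambda|\nabla w\,\sigma|\geq c\ \text{ a.e.}\qquad\Longrightarrow\qquad c\leq0 .
\end{equation}
Indeed, choose $|\beta|\leq\Lambda$ with $\nabla w\,\sigma(X)\beta=\Lambda|\nabla w\,\sigma(X)|$. Then $cT\leq\E^\beta[w(X_T)]-w(x)$, which is bounded in $T$ by Lemma \ref{lyap}. Applying \eqref{sign} to $\pm u$ gives $|\kappa|\leq K$. Hence $|\LL u|\leq2K+K|\nabla u\,\sigma|$, and Theorem \ref{grad} provides $R_0$.

\textbf{\underline{Existence:}} Write $G=g+z\gamma$ with $g=G/(1+|z|^2)$ and $\gamma=z^\top g$. Both functions are bounded by $2K$ and continuous in $z$. For $\rho>0$, map $w\in C^1(\X)$ to the solution given by Lemma \ref{linear} with data $\gamma(\cdot,\nabla w\,\sigma)$ and $g(\cdot,\nabla w\,\sigma)$. The Schauder--Tychonoff theorem gives a fixed point $w_\rho$, which satisfies $\LL w_\rho+G(x,\nabla w_\rho\sigma)=\rho w_\rho$ and $|\rho w_\rho|\leq2K$. By Theorem \ref{grad} the functions $w_\rho-w_\rho(0)$ are uniformly Lipschitz, hence bounded in $W^{2,p}_{\rm loc}$. Along a sequence $\rho\to0$ they converge locally in $C^1$ and weakly in $W^{2,p}_{\rm loc}$, while $\rho w_\rho$ tends to a constant. The limit solves \eqref{erg}.

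\textbf{\underline{Comparison and stability:}} By uniform continuity and linear growth, for every $\eps'>0$ there is $\Lambda'$ such that
\begin{equation}\label{almostlip}
|G(x,z)-G(x,z')|\leq\eps'+\Lambda'|z-z'|\qquad\text{for all }x,\ z,\text{ and }|z'|\leq R_0 .
\end{equation}
In the setting of 2., $w=u-u'$ thus satisfies $\LL w+\Lambda'|\nabla w\,\sigma|\geq\kappa-\kappa'-\eps-\eps'$. Now \eqref{sign} gives 2. and the uniqueness of $\kappa$. In the setting of 3., we get $|\LL w|\leq2\eps+\Lambda|\nabla w\,\sigma|$ and apply Theorem \ref{grad}. For 4., the solutions $(u_n,\kappa(G_n))$ are relatively compact as above, and every limit point solves \eqref{erg} for $G$.
\end{proof}

\section{The limit of the equilibrium payoffs}\label{sec:limit}

The continuation value of a profile $\alpha$ is $Y^\alpha_t=\E^\alpha[\int_t^\infty re^{-r(s-t)}f(X_s,\alpha_s)\dd s\,|\,\F_t]$. The profile is a \emph{perfect public equilibrium} if $Y^{\alpha,i}_t\geq Y^{\alpha',i}_t$ a.s. for all $t$, all $i$, and all $\alpha'$ differing from $\alpha$ only in the $i$-th coordinate. It is a \emph{Nash equilibrium} if this holds for $t=0$.

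Let $H^M$ be defined as $H$ in \eqref{H}, with the additional constraint $|Z|\leq M$ and with $\sup\emptyset=-\infty$. The constraints are closed, so the supremum in $H^M$ is attained when it is finite. Whenever they are finite, $H$ and $H^M$ are bounded in absolute value by $K(1+|z|)$.

\begin{hyp}[$\mathscr H_0$]\leavevmode
\begin{enumerate}
\item For each $\lambda\in\Sph$, $H(\lambda,x,\cdot)$ is finite and uniformly continuous on bounded sets, uniformly in $x$.
\item If $c<H(\lambda,x,z)$, then there is $M$ such that $H^M>c$ on a neighborhood of $(\lambda,x,z)$.
\end{enumerate}
\end{hyp}

\begin{hyp}[$\mathscr H_\infty$]
Either $\X=\T^d$, or there are $R>0$ and a continuous map $a^*:\{|x|\geq R\}\times\R^{N\times m}\to A$ such that $Z\in\ZZ(x,a^*(x,Z))$.
\end{hyp}

Conditions on the data which imply these assumptions are given in Section \ref{sec:folk}. Under $\HH0$, $H$ is lower semicontinuous and $H(\lambda,\cdot,\cdot)\in\GG$. We can therefore set $k(\lambda)=\kappa(H(\lambda,\cdot,\cdot))$ and define $V$ by \eqref{V}. It is a closed convex subset of $\{|v|\leq K\}$. Our main result is the following.

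\begin{thm}\label{main}
Assume $\HH0$.
\begin{enumerate}
\item For $\lambda\in\Sph$ and $\eps>0$ there is $C$ such that, for all $r>0$, $x\in\X$ and $v\in\EE_r(x)$,
\[
\lambda\cdot v\leq k(\lambda)+\eps+Cr\psi(x).
\]
If $H$ is $K$-Lipschitz in $z$, this holds with $\eps=0$ and with $C$ independent of $\lambda$.
\item Assume also $\HH\infty$. For compact sets $\mathcal C\subset\operatorname{int}V$ and $\X_0\subset\X$, there is $r_0>0$ such that, for $r\leq r_0$ and $x\in\X_0$, every $v\in\mathcal C$ is the payoff of a perfect public equilibrium.
\end{enumerate}
Consequently, if $\HH0$ and $\HH\infty$ hold and $V$ has non-empty interior, then $\EE_r(x)\to V$ in Hausdorff distance as $r\to0$, locally uniformly in $x$.
\end{thm}

The last assertion follows from the first two. Indeed, the sets $\EE_r(x)$ are uniformly bounded, all their limit points lie in $V$ by 1., and $V$ is the closure of its interior. The rest of the section proves 1. and 2.

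\subsection{Continuation values and the upper bound}

We say that a progressive triple $(Y,Z,\alpha)$, with $Z$ pathwise locally square integrable, is \emph{enforceable} on a stochastic interval if it satisfies there
\begin{equation}\label{Y}
\dd Y_t=r\big(Y_t-f(X_t,\alpha_t)\big)\dd t+rZ_t\big(\dd B_t-\mu(X_t,\alpha_t)\dd t\big)
\end{equation}
and $Z_t\in\ZZ(X_t,\alpha_t)$, $\dd t\otimes\dd\P$-a.e. The next lemma is the characterization of \cite{San}, with a state variable added.

\begin{lem}\label{char}
The following are equivalent: (i) $v\in\EE_r(x)$; (ii) $v=Y_0$ for a triple which is enforceable on $[0,\infty)$ and has $Y$ bounded; (iii) $v$ is the payoff of a perfect public equilibrium.
\end{lem}
\begin{proof}
Let $Y$ be bounded and satisfy \eqref{Y}. Let $\alpha'$ be a deviation of player $i$ and set $g_t=(f_i+Z_{t,i}\mu)(X_t,\alpha'_t)-(f_i+Z_{t,i}\mu)(X_t,\alpha_t)$. Then
\[
\dd(e^{-rt}Y^i_t)+re^{-rt}f_i(X_t,\alpha'_t)\dd t=re^{-rt}\big(g_t\dd t+Z_{t,i}\dd W^{\alpha'}_t\big).
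\]
If $g$ has a constant sign, localization and monotone convergence give
\begin{equation}\label{gain}
Y^{\alpha',i}_t-Y^i_t=\E^{\alpha'}\Big[\int_t^\infty re^{-r(s-t)}g_s\dd s\,\Big|\,\F_t\Big].
\end{equation}
Taking $\alpha'=\alpha$ shows that $Y=Y^\alpha$. Under (ii) we have $g\leq0$ for every deviation, whence (iii). Clearly (iii) implies (i). Finally let $\alpha$ be a Nash equilibrium. The representation of the $\P^\alpha$-martingale $e^{-rt}Y_t^\alpha+\int_0^tre^{-rs}f(X_s,\alpha_s)\dd s$ as an integral against $W^\alpha$ gives \eqref{Y} for $Y=Y^\alpha$. Let $\alpha'^i_t$ maximize $(f_i+Z_{t,i}\mu)(X_t,\cdot,\alpha^{-i}_t)$. Then $g\geq0$, and \eqref{gain} at $t=0$ forces $g=0$ a.e. This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-1]
Let $(Y,Z,\alpha)$ be as in (ii), and let $u$ solve \eqref{erg} for $H(\lambda,\cdot,\cdot)$. Set $z_t=\lambda^\top Z_t$, $\zeta_t=\nabla u\,\sigma(X_t)$ and $\Delta_t=\lambda\cdot Y_t-k(\lambda)-ru(X_t)$. By \eqref{Y} and \eqref{EBSDE},
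\[
\dd\Delta_t=r\big[\Delta_t+ru(X_t)+H(\lambda,X_t,\zeta_t)-(\lambda\cdot f+z_t\mu)(X_t,\alpha_t)\big]\dd t+r(z_t-\zeta_t)\dd B_t .
\]
By \eqref{H} and \eqref{almostlip}, there is $\Lambda=\Lambda(\lambda,\eps)$ such that
\[
(\lambda\cdot f+z_t\mu)(X_t,\alpha_t)\leq H(\lambda,X_t,z_t)\leq H(\lambda,X_t,\zeta_t)+\eps+\Lambda|z_t-\zeta_t| .
\]
Choose $|\beta|\leq\Lambda$ with $(z-\zeta)\beta=\Lambda|z-\zeta|$. Then $e^{-rt}\Delta_t+\int_0^tre^{-rs}(\eps-ru(X_s))\dd s$ is a local $\P^\beta$-submartingale. It is a true submartingale because $Y$ is bounded and $|u|\leq C\psi$. Letting $t\to\infty$ and using Lemma \ref{lyap}, we get $\Delta_0\leq\eps+C_\Lambda r\psi(x)$, which gives the claim. In the Lipschitz case take $\eps=0$ and $\Lambda=K$.
\end{proof}

\subsection{A self-generating deformed ball}

Let $\OO$ be $\T^d$ or an open ball of $\R^d$. Let $v\in\R^N$, $\delta\in(0,1]$ and $M\geq1$. Consider functions $(u_\lambda)_{\lambda\in\Sph}$ in $\bigcap_pW^{2,p}_{\rm loc}$ and put $\zeta_\lambda=\nabla u_\lambda\sigma$. We require that each of $w_\lambda=u_\lambda$, $\zeta_\lambda$, $\LL u_\lambda$ be continuous on $\overline\OO$ and satisfy there
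\begin{equation}\label{reg}
|w_\lambda|\leq M,\qquad|w_\lambda-w_{\lambda'}|\leq M|\lambda-\lambda'|,
\end{equation}
and that
\begin{equation}\label{sub}
\LL u_\lambda(x)+H^M(\lambda,x,z)\geq\lambda\cdot v+\delta\qquad\text{for }\lambda\in\Sph,\ x\in\overline\OO,\ |z-\zeta_\lambda(x)|\leq\delta .
\end{equation}

\begin{prop}\label{viable}
There is $c>0$, depending only on $N$, such that the following holds under \eqref{reg}--\eqref{sub} when $r\leq c\delta^2/M^2$. There is a continuous function $\Phi(x,y)=\varphi(y-v)-rU(x,y)$, where $\varphi$ is $1$-Lipschitz and $U(x,y)$ is a convex combination of the numbers $u_\lambda(x)$, such that $D=\{(x,y)\in\overline\OO\times\R^N:\Phi(x,y)<\delta/4\}$ has two properties.
\begin{enumerate}
\item $\overline\OO\times\{v\}\subset D\subset\overline\OO\times\{|y-v|<\delta/2\}$.
\item Let $\tau$ be a stopping time and $y$ be $\F_\tau$-measurable, with $(X_\tau,y)\in D$ on $\{\tau<\infty\}$. Let $\tau'$ be the first exit time of $X$ from $\OO$ after $\tau$. There is an enforceable triple on $[\tau,\tau']$ such that $Y_\tau=y$ and $(X_t,Y_t)\in D$ for all finite $t\in[\tau,\tau']$.
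\end{enumerate}
\end{prop}
\begin{proof}
In Steps 1 and 2 the constants $C$ depend only on $N$, and $c$ is taken small compared to them.

\textbf{\underline{Step 1: the barrier.}} Let $\varphi\geq0$ be smooth, radial, radially nondecreasing and $1$-Lipschitz, with $\varphi(y)=|y|$ for $|y|\geq\delta/16$. Set $\nu(y)=(y-v)/|y-v|$, with $\nu(v)=e_1$, and $h=c\delta^2/M$. Fix a smooth $\chi\geq0$ supported in $(-1,1)^N$ with $\sum_{j\in\mathbb Z^N}\chi(\cdot-j)=1$, and define
\[
U(x,y)=\sum_{j\in\mathbb Z^N}\chi\Big(\frac{y-v}h-j\Big)u_{\nu(v+hj)}(x).
\]
Since $|rU|\leq c\delta\leq\delta/16$, property 1. holds, and
\begin{equation}\label{inside}
\Phi(x,y)\leq3\delta/16\qquad\text{if }|y-v|<\delta/8 .
\end{equation}
Let $y$ be in the shell $\mathcal S=\{\delta/8\leq|y-v|\leq\delta/2\}$. At most $2^N$ indices $j$ contribute at $y$, and they satisfy $|\nu(v+hj)-\nu(y)|\leq Ch/\delta$. The derivatives of the weights sum to zero. Hence, if $(\bar w,w_\lambda)$ is one of the pairs $(U,u_\lambda)$, $(\nabla_xU\sigma,\zeta_\lambda)$, $(\LL U,\LL u_\lambda)$, then \eqref{reg} gives on $\overline\OO\times\mathcal S$
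\begin{equation}\label{interp}
|\bar w-w_{\nu(y)}|\leq Cc\delta,\qquad|\nabla_y\bar w|\leq\frac{CM}\delta,\qquad|\nabla^2_y\bar w|\leq\frac{CM}{\delta h}.
\end{equation}
Let $p=\nabla_y\Phi$, seen as a column vector. As $rM\leq h$, we deduce on the same set
\begin{equation}\label{p}
|p-\nu(y)|\leq Cc\delta/M,\qquad|\nabla_y^2\Phi|\leq C/\delta .
\end{equation}

\textbf{\underline{Step 2: the choice of actions.}} The sum defining $U$ is locally finite, so It\^o's formula applies. Along \eqref{Y} it gives $\dd\Phi(X_t,Y_t)=r(\mathfrak b\,\dd t+\mathfrak s\,\dd W^\alpha_t)$, where the following functions of $(x,y,a,Z)$ are evaluated at $(X_t,Y_t,\alpha_t,Z_t)$:
\begin{align*}
\mathfrak s&=p^\top Z-\nabla_xU\sigma,\\
\mathfrak b&=p\cdot(y-f)-\LL U-\nabla_xU\sigma\mu+\frac r2\Tr(Z^\top\nabla^2_y\Phi\,Z)-r\sum_iZ_i(\partial_{y_i}\nabla_xU\sigma)^\top .
\end{align*}
For $(x,y)\in\overline\OO\times\mathcal S$, set $\lambda=p/|p|$ and $z=\nabla_xU\sigma/|p|$. By \eqref{reg}, \eqref{interp} and \eqref{p},
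\[
|p|\geq\tfrac12,\qquad|z-\zeta_\lambda(x)|\leq Cc\delta\leq\delta,\qquad\big|\LL U-|p|\,\LL u_\lambda(x)\big|\leq Cc\delta .
\]
In particular \eqref{sub} applies and $H^M(\lambda,x,z)$ is finite. Let $\pi(x,y)=(a,Z)$ be a Borel maximizer in its definition. For this choice $\mathfrak s=0$. The last two terms of $\mathfrak b$ are at most $CrM^2/\delta\leq Cc\delta$, so
\[
\mathfrak b\leq|p|\big(\lambda\cdot y-H^M(\lambda,x,z)-\LL u_\lambda(x)\big)+Cc\delta\leq|p|\big(|y-v|-\delta\big)+Cc\delta\leq0 .
\]
For $|y-v|<\delta/8$, set $\pi(x,y)=\pi(x,y_0)$ for a fixed $y_0\in\mathcal S$. In all cases $Z\in\ZZ(x,a)$ and $|Z|\leq M$.

\textbf{\underline{Step 3: the strategies.}} Since $\pi$ is only measurable, we freeze its second argument between updates. Write $\Gamma_t=\delta/4-\Phi(X_t,Y_t)$ and $\tau_0=\tau$. Given $\tau_n$ with $\Gamma_{\tau_n}>0$, set $(\alpha_t,Z_t)=\pi(X_t,Y_{\tau_n})$ and solve the linear equation \eqref{Y} up to
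\[
\tau_{n+1}=\tau'\wedge\inf\{t\geq\tau_n:\ |Y_t-Y_{\tau_n}|\geq\Gamma_t\}.
\]
The triple is enforceable and $\Gamma>0$ on $[\tau_n,\tau_{n+1})$. We claim that on this interval
\begin{equation}\label{feller}
|\mathfrak s_t|\leq C'\Gamma_t,\qquad\mathfrak b_t\leq C'\Gamma_t,
\end{equation}
where $C'$ may depend on all parameters but not on $n$. Indeed, for bounded $y$ and $Z$, the functions $\Phi,\mathfrak s,\mathfrak b$ are bounded and Lipschitz in $y$, uniformly in the other variables. If $Y_{\tau_n}\in\mathcal S$, then \eqref{feller} follows from Step 2 at the point $(X_t,Y_{\tau_n})$ and from $|Y_t-Y_{\tau_n}|\leq\Gamma_t$. Otherwise \eqref{inside} gives $\delta/16\leq\delta/4-\Phi(X_t,Y_{\tau_n})\leq C'\Gamma_t$, and \eqref{feller} follows from boundedness.

By It\^o's formula and \eqref{feller}, as long as the construction runs,
\[
\log\Gamma_t\geq\log\Gamma_\tau-C'(t-\tau)+\int_\tau^t\theta_s\dd B_s,\qquad\text{where }\theta=-r\mathfrak s/\Gamma\text{ is bounded}.
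\]
The right-hand side is bounded below on bounded time intervals. Hence $\Gamma_{\tau_{n+1}}>0$ when $\tau_{n+1}$ is finite, and the induction continues. Let $\tau_\infty=\lim\tau_n$. On $\{\tau_\infty<\infty\}$, $\Gamma$ is bounded away from zero before $\tau_\infty$, and $Y$ has a limit at $\tau_\infty$ because its coefficients are bounded. So the equality $|Y_{\tau_{n+1}}-Y_{\tau_n}|=\Gamma_{\tau_{n+1}}$ occurs only finitely often, and $\tau_n=\tau'$ for large $n$. This proves 2.
\end{proof}

\subsection{Excursions of the state}

Here $\X=\R^d$ and $\HH\infty$ holds. By Lemma \ref{lyap} we may enlarge $R$ so that $\LL\psi+K|\nabla\psi\,\sigma|\leq-1$ for $|x|\geq R$. The next lemma carries the continuation value through an excursion, however long, with a displacement of order $r$.

\begin{lem}\label{excursion}
Let $R'>R$, $\psi'=(1+R'^2)^{1/2}$ and $r\psi'\leq1/2$. Let $\tau$ be a stopping time and $y$ be $\F_\tau$-measurable, with $|X_\tau|=R'$ and $|y|\leq K+1$ on $\{\tau<\infty\}$. Let $\tau''=\inf\{t\geq\tau:|X_t|=R\}$. There is an enforceable triple on $[\tau,\tau'']$ such that $Y_\tau=y$, $|Y|\leq5K$, and $|Y_{\tau''}-y|\leq6Kr\psi'$ on $\{\tau''<\infty\}$.
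\end{lem}
\begin{proof}
First fix $|x|=R'$ and $|y|\leq K+1$. Given $w\in C^1(\{|\cdot|\geq R\};\R^N)$, set $a=a^*(\cdot,\nabla w\,\sigma/r)$. For $\xi\in\R^N$, solve by Lemma \ref{linear}, one coordinate at a time,
\begin{equation}\label{ext}
r\tilde w-\LL\tilde w-\nabla\tilde w\,\sigma\mu(\cdot,a)=rf(\cdot,a)\ \text{ in }\{|\cdot|>R\},\qquad\tilde w=\xi\ \text{ on }\{|\cdot|=R\}.
\end{equation}
By linearity $\tilde w=w_0+\vartheta\xi$. The representation formula gives $0\leq\vartheta\leq1$, $|w_0|\leq K(1-\vartheta)$ and
\[
1-\vartheta(x)=\E^{a(X)}\int_0^{\tau_R}re^{-rt}\dd t\leq r\psi'\leq\tfrac12,
\]
where $\tau_R$ is the hitting time of the sphere of radius $R$. The first inequality comes from It\^o's formula for $\psi$ and the choice of $R$. There is thus a unique $\xi$ such that $\tilde w(x)=y$, and
\[
|\xi-y|=\frac{|(1-\vartheta(x))y-w_0(x)|}{\vartheta(x)}\leq6Kr\psi',\qquad|\xi|\leq5K,\qquad|\tilde w|\leq5K .
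\]
By Lemma \ref{linear}, the resulting map $(x,y,w)\mapsto\tilde w$ is continuous and takes values in a fixed compact convex set. The Schauder--Tychonoff theorem gives a fixed point for each $(x,y)$. The set of triples with $\tilde w=w$ is closed, so a fixed point can be selected as a Borel function of $(x,y)$.

Let $w$ be the fixed point selected at $(X_\tau,y)$. On $[\tau,\tau'']$, set $Y_t=w(X_t)$, $Z_t=\nabla w\,\sigma(X_t)/r$ and $\alpha_t=a^*(X_t,Z_t)$. Conditionally on $\F_\tau$, It\^o's formula and \eqref{ext} give \eqref{Y}. Moreover $Z_t\in\ZZ(X_t,\alpha_t)$ and $Y_{\tau''}=\xi$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{main}-2]
The function $H$ is in general discontinuous in $\lambda$, so its ergodic solutions need not satisfy \eqref{reg}. We first replace it by a Lipschitz minorant.

\textbf{\underline{Step 1: approximation.}} Write $q=(\lambda,x,z)$ and let $\dist$ be the sum of the distances in the three variables. For integers $n\geq K$, set
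\[
G_n(q)=\inf_{q'}\Big\{\max\big(H^n(q'),-K(1+|z'|)\big)+n\dist(q,q')\Big\}.
\]
Then $G_n$ is $n$-Lipschitz, nondecreasing in $n$, and $-K(1+|z|)\leq G_n\leq H$. By $\HH0$-2, $G_n\uparrow H$ pointwise. The same assumption shows that, on a given compact set, $H^M$ is finite for large $M$, hence at least $-K(1+|z|)$. Therefore
\begin{equation}\label{minor}
\text{for fixed $n$ and on any compact set,}\qquad G_n\leq H^M\quad\text{for $M$ large enough.}
\end{equation}
If $z_n\to z$ and $n\geq j$, then $G_j(\lambda,x,z_n)\leq G_n(\lambda,x,z_n)\leq H(\lambda,x,z_n)$. Thus $G_n(\lambda,x,z_n)\to H(\lambda,x,z)$. By Theorem \ref{ergthm}, the functions $\kappa_n(\lambda)=\kappa(G_n(\lambda,\cdot,\cdot))$ are continuous and increase to $k$.

Choose $\delta_0\in(0,1]$ such that $\max_{v\in\mathcal C}\lambda\cdot v+2\delta_0\leq k(\lambda)$ on $\Sph$. The open sets $\{\lambda:\kappa_n(\lambda)>\max_{v\in\mathcal C}\lambda\cdot v+\delta_0\}$ increase to $\Sph$, so one of them equals $\Sph$. We fix this $n$.

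\textbf{\underline{Step 2: the family $(u_\lambda)$.}} Let $u^0_\lambda$ solve \eqref{erg} for $G_n(\lambda,\cdot,\cdot)$. By Lemma \ref{lyap}, choose $\eps>0$ with $\eps(\LL\psi^2+n|\nabla\psi^2\sigma|)\leq\delta_0/2$. Set $u_\lambda=u^0_\lambda-\eps\psi^2$ and $\delta=\delta_0/(2n+2)$. For $v\in\mathcal C$, $x\in\X$ and $|z-\nabla u_\lambda\sigma(x)|\leq\delta$,
\begin{equation}\label{subn}
\LL u_\lambda(x)+G_n(\lambda,x,z)\geq\kappa_n(\lambda)-\delta_0/2-n\delta\geq\lambda\cdot v+\delta .
\end{equation}
On the torus take $\OO=\T^d$. On $\R^d$ take $\OO=\{|x|<R'\}$, with $R'>R$ so large that $\X_0\subset\OO$ and
\begin{equation}\label{margin}
\sup_{\lambda\in\Sph,\,|x|=R'}u_\lambda(x)+6K\psi'\leq\inf_{\lambda\in\Sph,\,|x|=R}u_\lambda(x).
\end{equation}
This is possible because $|u^0_\lambda(x)|\leq R_0|x|$. By Theorem \ref{ergthm}-2 and 3, $\kappa_n(\lambda)$ and $\nabla u^0_\lambda$ are Lipschitz in $\lambda$, uniformly in $x$. So are $u^0_\lambda$ on $\overline\OO$ and $\LL u^0_\lambda=\kappa_n(\lambda)-G_n(\lambda,\cdot,\nabla u^0_\lambda\sigma)$. Together with \eqref{minor} and \eqref{subn}, this shows that \eqref{reg} and \eqref{sub} hold for some $M$ independent of $v\in\mathcal C$.

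\textbf{\underline{Step 3: conclusion.}} Let $r\leq c\delta^2/M^2$ and start from $Y_0=v$. On the torus, Proposition \ref{viable} directly gives an enforceable triple on $[0,\infty)$ with $Y$ bounded.

On $\R^d$, assume also $r\psi'\leq1/2$. Use Proposition \ref{viable} until the time $\tau'$ at which $|X|=R'$. Then $|Y_{\tau'}|\leq K+1$, and we use Lemma \ref{excursion} until the time $\tau''$ at which $|X|=R$. By \eqref{margin} and the form of $\Phi$,
\[
\Phi(X_{\tau''},Y_{\tau''})\leq\varphi(Y_{\tau'}-v)+6Kr\psi'-r\inf_{\lambda,\,|x|=R}u_\lambda(x)\leq\Phi(X_{\tau'},Y_{\tau'})<\delta/4 .
\]
We are back in $D$ and can repeat the two phases. Since $X$ is continuous, only finitely many phases occur in bounded time. We again obtain an enforceable triple on $[0,\infty)$ with $Y$ bounded. In both cases Lemma \ref{char} ends the proof.
\end{proof}

\section{Application to the folk theorem}\label{sec:folk}

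We now give three sets of assumptions on the data. Let
\[
\mathcal N_i(x,a)=\big\{z\in\R^{1\times m}:\ z\mu(x,a_i',a_{-i})=z\mu(x,a)\text{ for all }a_i'\in A_i\big\}.
\]
Adding an element of $\mathcal N_i(x,a)$ to the $i$-th row of a matrix of $\ZZ(x,a)$ gives again a matrix of $\ZZ(x,a)$.

\begin{hyp}[$\mathscr H_1$]
There is $M_0$ such that, for all $(x,a)$:
\begin{enumerate}
\item (enforceability) $\ZZ(x,a)$ contains a matrix of norm at most $M_0$,
\item (pairwise identifiability) for $i\neq j$, every $z$ can be written $z'+z''$ with $z'\in\mathcal N_i(x,a)$, $z''\in\mathcal N_j(x,a)$ and $|z'|,|z''|\leq M_0|z|$.
\end{enumerate}
\end{hyp}

\begin{hyp}[$\mathscr H_2$]
Each $A_i$ is the simplex of mixed actions over $\{1,\dots,n_i\}$, and $f,\mu$ are affine in each $a_i$. Let $Q_i(x,a)$ be the matrix with columns $\mu(x,l,a_{-i})-\mu(x,1,a_{-i})$, $2\leq l\leq n_i$.
\begin{enumerate}
\item (individual full rank) $Q_i(x,a)$ is injective for all $i,x,a$.
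\item (pairwise full rank) For each $x$ and $i\neq j$, the block matrix $(Q_i\ Q_j)(x,a)$ is injective for some $a$.
\end{enumerate}
\end{hyp}

\begin{hyp}[$\mathscr H_3$]
For each $(x,Z)$ there is exactly one $a=a^*(x,Z)$ with $Z\in\ZZ(x,a)$, and $Z\mapsto(f,\mu)(x,a^*(x,Z))$ is uniformly continuous, uniformly in $x$.
\end{hyp}

Let $\bar H(\lambda,x,z)=\max_{a\in A}(\lambda\cdot f+z\mu)(x,a)$ be the Hamiltonian of a planner who ignores incentives.

\begin{prop}\label{check}
Each of $\HH1$, $\HH2$, $\HH3$ implies $\HH0$, and $\HH3$ implies $\HH\infty$. Under $\HH1$ or $\HH2$,
\begin{equation}\label{explicit}
H(\lambda,\cdot,\cdot)=\bar H(\lambda,\cdot,\cdot)\ \text{ if }\lambda\notin\{-e_1,\dots,-e_N\},\qquad H(-e_i,x,z)=\max_{a_{-i}}\min_{a_i}(-f_i+z\mu)(x,a).
\end{equation}
\end{prop}
\begin{proof}
Under $\HH3$, $a^*$ has a closed graph and is thus continuous, which gives $\HH\infty$. Moreover $H(\lambda,x,z)$ is the supremum over $Z^0\in\R^{N\times m}$ of
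\[
(\lambda\cdot f+z\mu)\big(x,a^*(x,Z^0+\lambda(z-\lambda^\top Z^0))\big).
\]
These functions are continuous in $(\lambda,x,z)$, and uniformly equicontinuous in $z$ on bounded sets. This gives $\HH0$.

Under $\HH1$, $\ZZ(x,a)$ is never empty. The same is true under $\HH2$: since $Q_i$ is injective, there is a continuous $Z^0(x,a)$ whose $i$-th row makes player $i$ indifferent among all actions. For $e=\epsilon e_i$ with $\epsilon=\pm1$, the constraint $e^\top Z=z$ only fixes the row $Z_i=\epsilon z$. In both cases, therefore,
\begin{equation}\label{coord}
H(\epsilon e_i,x,z)=\max_{a_{-i}}\ \epsilon\max_{a_i}(f_i+\epsilon z\mu)(x,a),
\end{equation}
which is \eqref{explicit} in the coordinate directions. The expressions in \eqref{explicit} are continuous in $(x,z)$ and $K$-Lipschitz in $z$. It remains to prove \eqref{explicit} in the other directions, and $\HH0$-2.

\textbf{\underline{Under $\HH1$:}} Let $e=\epsilon e_i$ be a signed basis vector nearest to $\lambda$, and $s=|\lambda-e|$. We claim that
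\begin{equation}\label{HM}
\begin{aligned}
H^M(\lambda,x,z)&=\bar H(\lambda,x,z)&&\text{if }s>0\text{ and }M\geq C(1+|z|)/s,\\
H^M(\lambda,x,z)&\geq H(e,x,z)-Ks&&\text{if }M\geq C(1+|z|).
\end{aligned}
\end{equation}
This implies both remaining statements. Since $s^2=2(1-|\lambda_i|)\leq2\sum_{j\neq i}\lambda_j^2$, there is $j\neq i$ with $|\lambda_i|\geq|\lambda_j|\geq s/\sqrt{2N}$. Suppose $s>0$ and let $Z^0\in\ZZ(x,a)$. Decompose $z-\lambda^\top Z^0=z'+z''$ as in $\HH1$, and add $z'/\lambda_i$ to row $i$ and $z''/\lambda_j$ to row $j$. This produces
\begin{equation}\label{correct}
Z\in\ZZ(x,a),\qquad\lambda^\top Z=z,\qquad|Z-Z^0|\leq C|z-\lambda^\top Z^0|/s .
\end{equation}
Taking $a$ arbitrary and $|Z^0|\leq M_0$ proves the first line of \eqref{HM}. For the second line, take $a$ optimal in \eqref{coord}, and take $Z^0$ with $i$-th row $\epsilon z$ and the other rows given by $\HH1$-1. Then $|z-\lambda^\top Z^0|\leq s|Z^0|$, so $|Z|\leq C(1+|z|)$, while $(\lambda\cdot f+z\mu)(x,a)\geq H(e,x,z)-Ks$. If $s=0$, take $Z=Z^0$.

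\textbf{\underline{Under $\HH2$:}} Fix $q^0=(\lambda^0,x^0,z^0)$. Suppose first that $\lambda^0_i\lambda^0_j\neq0$ for some $i\neq j$. The Gram determinant of $(Q_i\ Q_j)(x^0,\cdot)$ is a polynomial which does not vanish identically on $A$, so it is non-zero on a dense subset. Choose $a$ in this subset, nearly optimal in $\bar H(q^0)$. For $x$ near $x^0$ and any $\tilde z$, the system $z'Q_i(x,a)=0$, $z'Q_j(x,a)=\tilde zQ_j(x,a)$ has a solution with $|z'|\leq C|\tilde z|$. Thus the correction \eqref{correct} is available near $q^0$, with bounded $Z$. This proves \eqref{explicit} and $\HH0$-2 at $q^0$.

Now let $\lambda^0=\epsilon e_i$, and fix $a_{-i}$ optimal in \eqref{coord} at $(x^0,z^0)$. For $q=(\lambda,x,z)$ near $q^0$ and $a_i\in A_i$, put
\[
Z_j(a_i)=Z^0_j(x,a_i,a_{-i})\quad(j\neq i),\qquad Z_i(a_i)=\frac1{\lambda_i}\Big(z-\sum_{j\neq i}\lambda_jZ_j(a_i)\Big).
\]
By Kakutani's theorem, some $a_i$ maximizes $(f_i+Z_i(a_i)\mu)(x,\cdot,a_{-i})$. For this $a_i$, the matrix $Z$ belongs to $\ZZ(x,a)$, is bounded uniformly in $q$, and satisfies $\lambda^\top Z=z$. As $q\to q^0$ we have $Z_i\to\epsilon z^0$, so
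\[
(\lambda\cdot f+z\mu)(x,a)=\epsilon\max_{a_i'}(f_i+Z_i\mu)(x,a_i',a_{-i})+o(1)\longrightarrow H(q^0).
\]
This is $\HH0$-2 at $q^0$.
\end{proof}

Let $F_r(x)$ be the closed convex hull of the feasible payoffs $J_r(x,\alpha)$, and let $\underline v_{r,i}(x)=\inf_{\alpha^{-i}}\sup_{\alpha^i}J^i_r(x,\alpha)$ be the minmax value of player $i$.

\begin{thm}[Folk theorem]\label{folk}
Assume $\HH1$ or $\HH2$. As $r\to0$, $F_r(x)$ and $\underline v_{r,i}(x)$ converge to limits $F$ and $\underline v_i$ which do not depend on $x$, and
\[
V=\{v\in F:\ v_i\geq\underline v_i\text{ for all }i\}.
\]
If this set has non-empty interior and $\HH\infty$ holds, then $\EE_r(x)$ converges to it. Each of its interior points is then the payoff of a perfect public equilibrium for all small $r$.
\end{thm}
\begin{proof}
Let $(u,\kappa)$ solve \eqref{erg} for some $G\in\GG$, and let $\zeta_t=\nabla u\,\sigma(X_t)$. It\^o's formula for $e^{-rt}u(X_t)$ and Lemma \ref{lyap} give
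\[
\lambda\cdot J_r(x,\alpha)=\kappa+\E^\alpha\int_0^\infty re^{-rt}\big[(\lambda\cdot f+\zeta_t\mu)(X_t,\alpha_t)-G(X_t,\zeta_t)\big]\dd t+O(r\psi(x)),
\]
uniformly in $\alpha$, $\lambda$ and $G$. For $G=\bar H(\lambda,\cdot,\cdot)$ the bracket is nonpositive, and it vanishes for a suitable feedback. So the support function of $F_r(x)$ converges uniformly on $\Sph$ to $\bar k(\lambda)=\kappa(\bar H(\lambda,\cdot,\cdot))$. Hence $F_r(x)$ converges to a compact convex set $F$ with support function $\bar k$.

Next take $\lambda=-e_i$ and $G=H(-e_i,\cdot,\cdot)$. By \eqref{explicit}, the opponents of player $i$ have a feedback which makes the bracket nonnegative whatever $\alpha^i$ is. Against any $\alpha^{-i}$, player $i$ can make it nonpositive. Thus $\underline v_{r,i}(x)\to\underline v_i:=-k(-e_i)$.

Finally $k=\bar k$ except at the points $-e_i$, and $\bar k$ is continuous. This identifies $V$, and Theorem \ref{main} applies by Proposition \ref{check}.
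\end{proof}

\begin{ex}
Suppose that each player controls their own state:
\[
\dd X^i_t=(b_i(X_t)+\alpha^i_t)\dd t+\dd W^i_t,\qquad f_i(x,a)=g_i(x)-c_i(x,a_i).
\]
Let $A_i$ be compact and convex, and let $c_i$ be strictly convex and $C^1$ in $a_i$ with bounded gradient. The row $Z_i$ with $i$-th block $\nabla_{a_i}c_i(x,a_i)$ enforces $a_i$, and $\mathcal N_i$ contains every $z$ whose $i$-th block vanishes. So $\HH1$ holds. The static equilibrium is unique, hence continuous, so $\HH\infty$ holds too.

For instance, take $N=2$, $\X=\R^2$, $b(x)=-x$, $A_i=[-1,1]$ and $f_i=\tanh(x_j)-a_i^2/2$ with $j\neq i$. Put $g(s)=\E[\tanh(s+\xi)]$, where $\xi$ is centered Gaussian with variance $1/2$. Constant actions yield the long-run payoffs $(g(a_2)-a_1^2/2,\ g(a_1)-a_2^2/2)$, which cover a neighborhood of $0$. Moreover $\underline v_i\leq g(-1)<0$, so $0\in\operatorname{int}V$. The Markovian equilibrium $\alpha\equiv0$ has limit payoff $0$. For small $r$ it is therefore strictly worse, for both players, than other equilibria.
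\end{ex}

\begin{ex}
Without identifiability, $H$ retains the cost of free riding. Let $N=2$, $m=1$, $A_i=[-1,1]$, $\mu=a_1+a_2$ and $f_i=g_i(x)-a_i^2/2$. Then $a^*_i$ is the projection of $Z_i$ on $[-1,1]$ and $\HH3$ holds. If $Z_1+Z_2=z$, then $a_1^*+a_2^*$ lies between $0$ and $z$. For $\lambda=(1,1)/\sqrt2$ and $|z|\leq1$, this gives
\[
\sqrt2\,H(\lambda,x,z/\sqrt2)=g_1(x)+g_2(x)+\tfrac34z^2,\qquad\sqrt2\,\bar H(\lambda,x,z/\sqrt2)=g_1(x)+g_2(x)+z^2 .
\]
\end{ex}

We end with the speed of convergence.

\begin{thm}\label{rate}
Let $\X=\T^d$, assume $\HH1$, and suppose that $V$ has non-empty interior. For small $r$ and all $x$, the Hausdorff distance between $\EE_r(x)$ and $V$ is at most $Cr^{1/4}$. If $v\in V$ satisfies $\underline v_i<v_i<\max_{v'\in F}v_i'$ for all $i$, then $\dist(v,\EE_r(x))\leq C_v\sqrt r$ for small $r$.
\end{thm}
\begin{proof}
Let $V$ contain the ball of center $v^0$ and radius $\varrho\leq1$. By Theorem \ref{main}-1, every $v\in\EE_r(x)$ satisfies $\lambda\cdot v\leq k(\lambda)+Cr$ on $\Sph$. Then $(\varrho v+Crv^0)/(\varrho+Cr)\in V$, so $\dist(v,V)=O(r)$.

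For the converse we use an explicit Lipschitz generator. Let $\theta\in(0,1/4]$ and $n=2K(2+R_0)/\theta$, and set
\[
G(\lambda,x,z)=\min\Big\{\bar H(\lambda,x,z),\ \min_i\big[H(-e_i,x,z)+n(|\lambda+e_i|-\theta)^+\big]\Big\}.
\]
This function is continuous, $K$-Lipschitz in $z$ and $n$-Lipschitz in $\lambda$, and $G(\lambda,\cdot,\cdot)\in\GG$. By Theorem \ref{ergthm}, its ergodic solutions $u_\lambda$ satisfy \eqref{reg} with $M=C/\theta$. Let $e$ and $s$ be as in \eqref{HM}, and let $|z|\leq R_0+1$. The $i$-th bracket is at least $\bar H$ when $|\lambda+e_i|\geq2\theta$. After enlarging $C$ in $M=C/\theta$, \eqref{HM} therefore gives
\[
H^M=G=\bar H\quad\text{if }s\geq2\theta,\qquad\qquad H^M\geq G-2K\theta\ \text{ and }\ G\geq H(e,\cdot,\cdot)-2K\theta\quad\text{if }s<2\theta .
\]
For the middle inequality, use $H^M=\bar H\geq G$ if $s>\theta$, and $G\leq H(e,\cdot,\cdot)+K\theta\leq H^M+2K\theta$ if $s\leq\theta$. By Theorem \ref{ergthm}-2, the left-hand side of \eqref{sub} is at least $k(\lambda)-K\delta$ if $s\geq2\theta$, and at least $k(e)-4K\theta-K\delta$ otherwise. Thus \eqref{sub} holds at a point $v'\in V$ as soon as
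\begin{equation}\label{cond}
\lambda\cdot v'+2K\delta\leq k(\lambda)\ \text{ for }\lambda\in\Sph,\qquad e\cdot v'+2K\delta+6K\theta\leq k(e)\ \text{ for }e=\pm e_1,\dots,\pm e_N .
\end{equation}
In that case Proposition \ref{viable} and Lemma \ref{char} give $v'\in\EE_r(x)$ for $r\leq\delta^2\theta^2/C$.

Given $v\in V$ and $t\in(0,1)$, the point $v'=(1-t)v+tv^0$ satisfies $|v'-v|\leq2Kt$ and $\lambda\cdot v'\leq k(\lambda)-t\varrho$. So \eqref{cond} holds with $\delta=t\varrho/(4K)$ and $\theta=t\varrho/(12K)$, and we may take $t=Cr^{1/4}$. Under the additional assumption we have $e\cdot v<k(e)$ for all $e=\pm e_i$. Then \eqref{cond} holds for small $t$ with the same $\delta$ and with $\theta$ independent of $t$, and we may take $t=C_v\sqrt r$.
\end{proof}

We do not claim that the exponent $1/4$ is optimal. The exponent $1/2$ is, already when the payoffs do not depend on the state.

\begin{ex}\label{sharp}
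Take the prisoner's dilemma $A_i=\{0,1\}$, $\mu=(a_1,a_2)^\top$, $f_i=2a_j-a_i$. It satisfies $\HH1$, with $\underline v_i=0$ and $\max_{v'\in F}v_i'=2$. Let $v=(1,1)$ and $\ell(y)=2-y_1-y_2$. On $F$ we have $|y-v|\leq3\ell(y)$, and $\ell(f(a))\geq1$ unless $a=(1,1)$. Enforcing $(1,1)$ requires $Z_{11},Z_{22}\geq1$.

Consider an equilibrium $(Y,Z,\alpha)$ with $\eps:=\ell(Y_0)\leq1/8$, and write $\langle\xi\rangle=\int_0^\infty2re^{-2rt}\E^\alpha[\xi_t]\dd t$. We have $\E^\alpha\int_0^\infty re^{-rt}\ell(f(\alpha_t))\dd t=\eps$ and $\E^\alpha[e^{-rt}\ell(Y_t)]\leq\eps$, so $\langle\ell(f)\rangle$ and $\langle\ell(Y)\rangle$ are at most $2\eps$. For $\vartheta>24\eps$, the event $\{\alpha=(1,1),\ |Y-v|\leq\vartheta\}$ therefore has mass at least $1/2$ for $\langle\cdot\rangle$. The function $\phi(y)=(\vartheta^2+|y-v|^2)^{1/2}$ is convex and $1$-Lipschitz, with $\nabla^2\phi\geq I/(3\vartheta)$ for $|y-v|\leq\vartheta$. By It\^o's formula,
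\[
6\eps\geq\langle\phi(Y)\rangle-\phi(Y_0)=\frac12\big\langle\nabla\phi(Y)(Y-f)\big\rangle+\frac r4\big\langle\Tr(Z^\top\nabla^2\phi(Y)Z)\big\rangle\geq-6\eps+\frac r{12\vartheta}.
\]
Letting $\vartheta\downarrow24\eps$ gives $\eps\geq\sqrt r/60$. Hence $\dist(v,\EE_r(x))\geq\sqrt r/(60\sqrt2)$ for small $r$.
\end{ex}

\appendix
\section{Appendix}

We prove Theorem \ref{grad} by the reflection coupling of Lindvall and Rogers \cite{LR}, with a concave function of the distance as in \cite{Ebe}. See \cite{PP} for the analytic counterpart of this argument, and \cite{DR} for coupling estimates for ergodic BSDEs whose constants depend on the Girsanov drift only through its bound.

\begin{proof}[Proof of Theorem \ref{grad}]
We work on $\R^d$ in both cases. The matrix $\bar\sigma=(\sigma\sigma^\top-\sigma_0^2I_d)^{1/2}$ is bounded and Lipschitz. For independent $d$-dimensional Brownian motions $W^1,W^2$, consider, as long as $\mathcal X\neq\mathcal X'$,
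\begin{align*}
\dd\mathcal X_t&=b(\mathcal X_t)\dd t+\sigma_0\dd W^1_t+\bar\sigma(\mathcal X_t)\dd W^2_t,\\
\dd\mathcal X'_t&=b(\mathcal X'_t)\dd t+\sigma_0(I_d-2\mathbf e_t\mathbf e_t^\top)\dd W^1_t+\bar\sigma(\mathcal X'_t)\dd W^2_t,
\end{align*}
where $\rho_t=|\mathcal X_t-\mathcal X_t'|$ and $\mathbf e_t=(\mathcal X_t-\mathcal X'_t)/\rho_t$. Both components have generator $\LL$. The ratio $|\bar\sigma(x)-\bar\sigma(x')|^2/|x-x'|$ is bounded. Hence, for $\phi$ smooth, increasing and concave, the drift of $\phi(\rho_t)$ is at most
\[
2\sigma_0^2\phi''(\rho_t)+(C_0-\eta\rho_t)\phi'(\rho_t)
\]
for some $C_0>0$. In the periodic case $b$ is bounded, and this holds for $\rho_t\leq\sqrt d$. Put $C_1=C_0+2\Lambda$ and $\omega=(C_1+1)/(2\sigma_0^2)$. Define $\phi$ by $\phi(0)=0$ and $\phi'(\rho)=1+C_2e^{-\omega\rho}$, with $C_2=(C_1+1)e^{\omega(C_1+1)/\eta}$. Then
\begin{equation}\label{phi}
2\sigma_0^2\phi''(\rho)+(C_1-\eta\rho)\phi'(\rho)\leq-C_2e^{-\omega\rho}+C_1-\eta\rho\leq-1,\qquad\rho\geq0 .
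\end{equation}

Let $c'>2c$. We claim that $u(x)-u(x')\leq c'\phi(|x-x'|)$ for all $x,x'$, which gives the theorem with constant $2\phi'(0)$. Suppose not. For small $\eps>0$, the function
\[
\Theta(x,x')=u(x)-u(x')-c'\phi(|x-x'|)-\eps\psi^2(x)-\eps\psi^2(x')
\]
then attains a positive maximum at some $(\bar x,\bar x')$, with $\bar\rho=|\bar x-\bar x'|>0$. On $\R^d$ this is due to the linear growth of $u$. In the periodic case it is due to periodicity, and $\bar\rho\leq\sqrt d/2$ because $\phi$ is increasing. The first order conditions give $|\nabla u(\bar x)|\leq c'\phi'(\bar\rho)+\eps|\nabla\psi^2(\bar x)|$, and likewise at $\bar x'$.

Start the coupling at $(\bar x,\bar x')$. Near this point, the drift of $\Theta(\mathcal X,\mathcal X')$ is bounded below by the continuous function
\[
-2c-\Lambda\big(|\nabla u(x)|+|\nabla u(x')|\big)-c'\big[2\sigma_0^2\phi''(\rho)+(C_0-\eta\rho)\phi'(\rho)\big]-\eps\LL\psi^2(x)-\eps\LL\psi^2(x'),
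\]
where $\rho=|x-x'|$. By \eqref{phi} and Lemma \ref{lyap}, its value at $(\bar x,\bar x')$ is at least $c'-2c-2\eps C_\Lambda$, which is positive for small $\eps$. Stopping the coupling when it leaves a small neighborhood of $(\bar x,\bar x')$, we find that the expectation of $\Theta$ exceeds its maximum. This is a contradiction.
\end{proof}

\end{document}
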